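\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{fact}{Fact}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\A}{\mathbf{A}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Beyond the Weak Threshold for Arbitrary Amplitudes:\\
A Short Analysis of Two-Step Reweighted Basis Pursuit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
With i.i.d.\ Gaussian measurements, $\ell_1$ minimization recovers a sparse
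signal up to a sharp level of sparsity called the weak threshold.
Khajehnejad, Xu, Avestimehr and Hassibi proved that one round of reweighting
strictly raises this threshold when the nonzero entries of the signal are
Gaussian, or have a density with a nonvanishing derivative of some order at
the origin. Their proof relies on Grassmann angle computations and on order
statistics. In this paper, we replace it by two short applications of
Gordon's escape theorem. The new proof makes no use of the distribution of
the signal. It therefore gives a strict improvement for \emph{every} fixed
signal, including those with $\pm1$ nonzero entries, and for \emph{every}
weight larger than one, with an exponentially small probability of failure.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The basic task of compressed sensing is to reconstruct a vector
$\x\in\R^n$ with $k$ nonzero entries from $m<n$ linear measurements
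$\y=\A\x$. The standard decoder is $\ell_1$ minimization, or basis pursuit:
\begin{equation}
\min_{\A\z=\A\x}\|\z\|_1 .
\label{eq:l1}
\end{equation}
For an i.i.d.\ Gaussian matrix with $m=\delta n$, its performance was
determined by Donoho and Tanner \cite{D,DT}. A signal chosen independently
of $\A$ is recovered with high probability as long as $k/n$ stays below the
\emph{weak threshold} $\mu_W(\delta)$, whatever its amplitudes are.

Khajehnejad, Xu, Avestimehr and Hassibi \cite{KXAH} showed that a second
linear program can pass this threshold. Their algorithm locates the $k$
largest entries of the solution of \eqref{eq:l1}, and solves the problem
again with a weight $\omega>1$ on all other entries. Their main theorem
\cite[Theorem 4.1]{KXAH} says that, for some $\omega$ and some
$\epsilon_0>0$, this recovers a signal with $(1+\epsilon_0)\mu_W(\delta)n$
i.i.d.\ Gaussian nonzero entries with high probability. The proof combines a
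weak robustness theorem for \eqref{eq:l1}, a scaling law for the robustness
constant derived from internal and external angles of polytopes (see also
\cite{XT}), concentration bounds for order statistics, and the angle
exponents of weighted $\ell_1$ minimization computed in \cite{KXAHw}.

\medskip
\noindent\textbf{Our Contributions.} We give a proof that needs none of
these four ingredients. It quotes two standard facts, neither of which
concerns reweighting: Gordon's escape theorem and the formula for
$\mu_W(\delta)$. The idea is as follows. At the threshold, the expected
squared distance from a Gaussian vector to a suitably scaled subgradient of
the $\ell_1$ norm at $\x$ equals $m$. Passing the threshold adds at most
$\epsilon_0n$ to this quantity, and we win that amount back twice. For the
first linear program, we set to zero a few coordinates of the subgradient
where it disagrees strongly with the Gaussian vector. For the second, we use
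the extra room that the weight $\omega$ provides off the support. The
argument proves more than the original theorem: every $\omega>1$ works, and
one explicit $\epsilon_0=\epsilon_0(\delta,\omega)$ serves all amplitudes.

Reweighted $\ell_1$ minimization was studied experimentally by Cand\`es,
Wakin and Boyd \cite{CWB}. Signals of constant amplitude show essentially no
gain in such experiments, and they are not covered by \cite{KXAH,XT}. Xu and
Cho \cite{XC} handle them by changing the matrix ensemble, multiplying the
columns by random factors so that the earlier analysis applies. Our result
shows that a strict improvement is possible without this change. For a
different family of decoders, based on message passing, small gains over
$\ell_1$ minimization in the minimax sense were reported in \cite{DJM}.

Several parts of our argument come from earlier work. The division into
approximate support recovery and perfect recovery is that of \cite{KXAH},
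and so is the inequality of Lemma \ref{lem:missed}, which we reprove.
Gordon's theorem \cite{G} was brought into compressed sensing by Rudelson
and Vershynin \cite{RV}. Bounding Gaussian widths by the distance to a
subgradient is the method of Stojnic \cite{S09} and of \cite{CRPW,ALMT}, and
bounding an error through a localized width is classical (see \cite{V}).
The escape theorem has been applied to weighted $\ell_1$ minimization with
prior support information in \cite{OKH,S13,MS}. In particular, inequality
\eqref{eq:nsp} below is a signed version of the null space condition of
Mansour and Saab \cite{MS}. To the best of our knowledge, the new part is
the error bound beyond the threshold in Theorem \ref{thm:error}, together
with its consequence for arbitrary amplitudes.

Sections \ref{sec:def} and \ref{sec:model} fix the notation and put the two
quoted facts in the form that we need. Section \ref{sec:alg} states the
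algorithm and the main theorem, which is proved in Sections
\ref{sec:support} and \ref{sec:perfect}. Section \ref{sec:dist}, which is
not needed for that proof, shows how the distribution of the signal affects
the error bound.

\section{Basic Definitions}
\label{sec:def}

We call a vector $k$-sparse if its support has $k$ elements. For an index
set $K$, we write $\overline K$ for its complement and $\x_K$ for the
restriction of $\x$ to $K$. Throughout, $\A$ is an $m\times n$ matrix with
i.i.d.\ $\mathcal N(0,1)$ entries, and $\g$ is a standard Gaussian vector in
$\R^n$. For $a\ge0$, let
\[
Q(a)=\Prob(g_1>a),\qquad h(a)=\E\big[\max(|g_1|-a,0)^2\big].
\]
Thus $h(a)$ is the mean squared distance from $g_1$ to $[-a,a]$. It is
strictly decreasing, and $h(0)=1$. The Gaussian width of a set
$\Omega\subset\R^n$ is $W(\Omega)=\E\sup_{\w\in\Omega}\ip{\g}{\w}$.

\begin{fact}[{Escape theorem \cite{G}; see \cite[Theorem 9.21]{FR}}]
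\label{fact:gordon}
For a fixed nonempty subset $\Omega$ of the unit sphere and $a>0$,
\[
\Prob\Big(\inf_{\w\in\Omega}\|\A\w\|_2\le
\frac{m}{\sqrt{m+1}}-W(\Omega)-a\Big)\le e^{-a^2/2}.
\]
\end{fact}

\section{Signal Model and Problem Description}
\label{sec:model}

Fix $\delta\in(0,1)$ and let $m=\delta n$. The weak threshold
$\mu=\mu_W(\delta)$ is the value of $k/n$ at which the probability that
\eqref{eq:l1} recovers a given $k$-sparse signal drops from $1$ to $0$, in
the limit $n\to\infty$. It has the following well known description.

\begin{fact}[{Weak threshold; see \cite[Theorem II and Proposition 4.5]{ALMT}}]
\label{fact:threshold}
The number $\mu=\mu_W(\delta)$ is the solution in $(0,1)$ of
$\ \min_{t\ge0}\{\mu(1+t^2)+(1-\mu)h(t)\}=\delta$.
\end{fact}

From now on $t$ denotes the minimizer, so that
\begin{equation}
\mu(1+t^2)+(1-\mu)h(t)=\delta .
\label{eq:t}
\end{equation}
We have $t>0$, since the left side equals $1$ at $t=0$.

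The signal $\x$ is a \emph{deterministic} $k$-sparse vector with support
$K$, where
\begin{equation}
k\le(1+\epsilon_0)\mu n
\label{eq:k}
\end{equation}
for some $\epsilon_0>0$. The goal is to recover it when $\epsilon_0$ is
small enough. Changing the signs of columns of $\A$ preserves its
distribution, and all the norms below are invariant under sign changes. We
may therefore assume in the proofs that $\x\ge0$.

For $\lambda\ge1$, define a random vector $\bv^\lambda$ by
\[
v^\lambda_i=
\begin{cases}
t, & i\in K,\\
\text{the point of $[-\lambda t,\lambda t]$ nearest to $g_i$}, & i\notin K,
\end{cases}
\]
and put $\gamma(\lambda)=(1-\mu)\big(h(t)-h(\lambda t)\big)$. Note that
$\gamma(1)=0$, while $\gamma(\lambda)>0$ for $\lambda>1$. By \eqref{eq:t},
\begin{align}
\E\|\g-\bv^\lambda\|_2^2
&=k(1+t^2)+(n-k)h(\lambda t)\nonumber\\
&=m-\gamma(\lambda)n+(k-\mu n)\big(1+t^2-h(\lambda t)\big)
\ \le\ m-\gamma(\lambda)n+\epsilon_0n,
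\label{eq:budget}
\end{align}
where the last step uses \eqref{eq:k}, $0\le h\le1$ and
$\mu(1+t^2)\le\delta<1$.

We use Fact \ref{fact:gordon} only through the next lemma. Write
$p_n=2\exp(-\epsilon_0^2n/16)$.

\begin{lem}
\label{lem:escape}
Let $S$ be a fixed set of vectors of Euclidean norm $\sqrt m$. Suppose that
a bounded random vector $\bv=\bv(\g)$ satisfies
\begin{equation}
\E\Big[\|\g-\bv\|_2^2+2\sup_{\w\in S}\ip{\bv}{\w}\Big]\le m-\epsilon_0n .
\label{eq:test}
\end{equation}
Then $S\cap\ker\A=\emptyset$ with probability at least $1-p_n$.
\end{lem}

\begin{proof}
Let $b=\epsilon_0\sqrt n/2$, so that $p_n=2e^{-b^2/4}$. There is nothing to
prove if $b\le1$ or if $S$ is empty. For $\w\in S$ we have
$2\ip{\g}{\w}\le m+\|\g-\bv\|_2^2+2\ip{\bv}{\w}$. Hence
\[
W(S/\sqrt m)\le\frac{2m-\epsilon_0n}{2\sqrt m}\le\sqrt m-b
\le\frac{m}{\sqrt{m+1}}-(b-1).
\]
By Fact \ref{fact:gordon}, $S$ meets $\ker\A$ with probability at most
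$e^{-(b-1)^2/2}\le e^{1/2-b^2/4}\le p_n$.
\end{proof}

\section{Two-Step Weighted $\ell_1$ Algorithm}
\label{sec:alg}

Algorithm \ref{alg:main} is the method of \cite{KXAH}. Its input consists of
$\A$, $\y=\A\x$, the sparsity $k$ and a weight $\omega>1$. All our
statements hold simultaneously for every choice of minimizers in Steps 1 and
3, and for every way of breaking ties in Step 2.

\begin{algorithm}[ht]
\caption{Two-step reweighted $\ell_1$ minimization \cite{KXAH}.}
\label{alg:main}
\begin{algorithmic}[1]
\STATE Let $\hat\x$ minimize $\|\z\|_1$ subject to $\A\z=\y$.
\STATE Let $L$ consist of the indices of $k$ entries of $\hat\x$ of largest
magnitude.
\STATE Return a minimizer $\x^*$ of
$\|\z_L\|_1+\omega\|\z_{\overline L}\|_1$ subject to $\A\z=\y$.
\end{algorithmic}
\end{algorithm}

\begin{thm}[Weak threshold of Algorithm \ref{alg:main}]
\label{thm:main}
For every $\delta\in(0,1)$ and $\omega>1$ there is an $\epsilon_0>0$ with
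the following property. Let $\x\in\R^n$ be any fixed $k$-sparse vector with
$k\le(1+\epsilon_0)\mu_W(\delta)n$, and let $\A$ be an i.i.d.\ Gaussian
matrix with $m=\delta n$ rows. Then Algorithm \ref{alg:main} returns
$\x^*=\x$ with probability at least $1-4\exp(-\epsilon_0^2n/16)$.
\end{thm}

By conditioning on $\x$, the same bound holds for any random $k$-sparse
signal that is independent of $\A$. Gaussian nonzero entries give
\cite[Theorem 4.1]{KXAH}, and the distributions of \cite[Section 7]{KXAH}
are covered as well.

The proof has two parts. Section \ref{sec:support} shows that $L$ is close
to $K$. Section \ref{sec:perfect} shows that Step 3 succeeds for all sets
close to $K$ at once, which is needed because $L$ depends on $\A$.

\section{Approximate Support Recovery, Steps 1 and 2 of the Algorithm}
\label{sec:support}

We first bound the part of the signal missed by $L$ in terms of the error of
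Step 1, and then bound that error.

\begin{lem}
\label{lem:missed}
$\|\x_{K\setminus L}\|_1\le\|\x-\hat\x\|_1$.
\end{lem}

\begin{proof}
The sets $K\setminus L$ and $L\setminus K$ have the same size, so the choice
of $L$ gives
$\|\hat\x_{K\setminus L}\|_1\le\|\hat\x_{L\setminus K}\|_1
=\|(\x-\hat\x)_{L\setminus K}\|_1$. Substitute this into
$\|\x_{K\setminus L}\|_1\le
\|(\x-\hat\x)_{K\setminus L}\|_1+\|\hat\x_{K\setminus L}\|_1$.
\end{proof}

\begin{thm}[Error of $\ell_1$ minimization beyond the threshold]
\label{thm:error}
Assume \eqref{eq:k}. Let $M>0$, let $T\subseteq K$ be a fixed set with
$tMQ(M)|T|\ge2\epsilon_0n$, and let $q=\max_{i\in T}|x_i|$. Then, with
probability at least $1-p_n$,
\[
\|\x-\hat\x\|_1\le\frac{2qn}{M}.
\]
\end{thm}

\begin{proof}
We apply Lemma \ref{lem:escape} to
\[
S=\big\{\w:\ \|\w\|_2=\sqrt m,\ \ \|\x+\rho\w\|_1\le\|\x\|_1
\text{ for some }\rho>2q/M\big\}.
\]
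Let $B=\{i\in T: g_i<-M\}$, and let $\bv$ be the vector $\bv^1$ with its
entries on $B$ changed from $t$ to $0$. For $i\in B$ we have
$(g_i-t)^2-g_i^2\ge2tM$, and therefore
\begin{equation}
\|\g-\bv\|_2^2\le\|\g-\bv^1\|_2^2-2tM|B|.
\label{eq:gain}
\end{equation}
Now take $\w\in S$ and a corresponding $\rho$. Since $\|\bv\|_\infty\le t$,
\[
\rho\ip{\bv}{\w}=\ip{\bv}{\x+\rho\w}-\ip{\bv}{\x}
\le t\|\x\|_1-\ip{\bv}{\x}=t\|\x_B\|_1\le tq|B|,
\]
and so $2\ip{\bv}{\w}\le tM|B|$. Add this to \eqref{eq:gain} and take
expectations. By \eqref{eq:budget} and $\E|B|=Q(M)|T|$, the left side of
\eqref{eq:test} is at most
\[
m+\epsilon_0n-tMQ(M)|T|\le m-\epsilon_0n .
\]
Thus $S\cap\ker\A=\emptyset$ with probability at least $1-p_n$.

On this event, suppose that $\hat\x\ne\x$, and write $\hat\x=\x+\rho\w$ with
$\rho>0$ and $\|\w\|_2=\sqrt m$. Then $\w\in\ker\A$, so $\w\notin S$. As
$\|\hat\x\|_1\le\|\x\|_1$, this forces $\rho\le2q/M$. Finally,
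$\|\w\|_1\le\sqrt{nm}\le n$.
\end{proof}

Combining the two bounds cancels the scale $q$. This is why the amplitudes
play no role.

\begin{thm}[Approximate support recovery]
\label{thm:support}
Let $\eta>0$, and assume \eqref{eq:k} with $\epsilon_0\le tQ(2/\eta)$. Then
$|K\setminus L|\le2\eta n$ with probability at least $1-p_n$.
\end{thm}

\begin{proof}
We may assume that $k\ge\eta n$. Let $T$ index the $\lceil\eta n\rceil$
smallest entries of $\x_K$, and let $q>0$ be the largest of these. With
$M=2/\eta$ we have $tMQ(M)|T|\ge2tQ(2/\eta)n\ge2\epsilon_0n$. By Lemma
\ref{lem:missed} and Theorem \ref{thm:error},
$\|\x_{K\setminus L}\|_1\le q\eta n$ with probability at least $1-p_n$. In
that case at most $\eta n$ indices of $K\setminus L$ have $x_i\ge q$. By the
choice of $q$, fewer than $\eta n$ indices of $K$ have $x_i<q$.
\end{proof}

\section{Perfect Recovery, Step 3 of the Algorithm}
\label{sec:perfect}

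Fix $\omega>1$, and define the positive constants
\begin{equation}
\gamma=\gamma(\omega),\qquad
\eta=\Big(\frac{\gamma}{8t(\omega-1)}\Big)^2 .
\label{eq:eta}
\end{equation}

\begin{thm}[Recovery from any accurate support estimate]
\label{thm:weighted}
Assume \eqref{eq:k} with $\epsilon_0\le\gamma/4$. With probability at least
$1-p_n$, the following holds for all sets $L$ with $|L|=k$ and
$|K\setminus L|\le2\eta n$: the vector $\x$ is the unique minimizer of
$\|\z_L\|_1+\omega\|\z_{\overline L}\|_1$ subject to $\A\z=\A\x$.
\end{thm}

\begin{proof}
Let $F(\w)=\sum_{i\in K}w_i+\omega\|\w_{\overline K}\|_1$. We apply Lemma
\ref{lem:escape} to
\[
S=\Big\{\w:\ \|\w\|_2=\sqrt m,\ \ F(\w)\le\frac{\gamma n}{4t}\Big\}
\]
and $\bv=\bv^\omega$. For $\w\in S$ we have
$2\ip{\bv^\omega}{\w}\le2tF(\w)\le\gamma n/2$. By \eqref{eq:budget}, the
left side of \eqref{eq:test} is then at most
$m+\epsilon_0n-\gamma n/2\le m-\epsilon_0n$. Thus
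$S\cap\ker\A=\emptyset$ with probability at least $1-p_n$. This event does
not involve $L$.

Suppose that, for some $L$ as in the statement, a feasible $\z\ne\x$ has
weighted norm no larger than that of $\x$. Write $\z=\x+\rho\w$ with
$\rho>0$ and $\|\w\|_2=\sqrt m$. Let $c_i=1$ on $L$ and $c_i=\omega$ on
$\overline L$. These weights agree with those in $F$ except on
$D=(K\setminus L)\cup(L\setminus K)$, where they differ by $\omega-1$. Since
$|z_i|-|x_i|\ge\rho w_i$ on $K$,
\begin{equation}
0\ge\frac1\rho\sum_{i=1}^nc_i\big(|z_i|-|x_i|\big)
\ge\sum_{i\in K}c_iw_i+\sum_{i\notin K}c_i|w_i|
\ge F(\w)-(\omega-1)\|\w_D\|_1 .
\label{eq:nsp}
\end{equation}
As $|D|\le4\eta n$, we have $\|\w_D\|_1\le\sqrt{|D|m}\le2\sqrt\eta\,n$.
Hence $F(\w)\le2(\omega-1)\sqrt\eta\,n=\gamma n/(4t)$. So
$\w\in S\cap\ker\A$, which is impossible on the event above.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
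With $\gamma$ and $\eta$ as in \eqref{eq:eta}, take
\begin{equation}
\epsilon_0=\min\{\gamma/4,\ tQ(2/\eta)\}.
\label{eq:eps}
\end{equation}
This number is positive and depends only on $\delta$ and $\omega$. With
probability at least $1-2p_n$, the conclusions of Theorems
\ref{thm:support} and \ref{thm:weighted} both hold. By the first, the set
found in Step 2 satisfies $|K\setminus L|\le2\eta n$. By the second, Step 3
then returns $\x$.
\end{proof}

\begin{rem}
It is enough that the input $k$ satisfies \eqref{eq:k} and is an upper bound
on the sparsity. In that case let $K$ be a fixed set of size $k$ containing
the support. The only change is that $q$ may vanish in the proof of Theorem
\ref{thm:support}. If it does, Theorem \ref{thm:error} shows that $\x$ is
the unique solution of \eqref{eq:l1} with probability at least $1-p_n$. Then
$L$ contains the support, so $\x$ has weighted norm $\|\x\|_1$, while every
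other feasible $\z$ has weighted norm at least $\|\z\|_1>\|\x\|_1$.
\end{rem}

\section{Dependence on the Signal Distribution}
\label{sec:dist}

The existence of an improvement does not depend on the amplitudes, but our
bound on the error of Step 1 does. Two choices of $M$ and $T$ in Theorem
\ref{thm:error} illustrate this. The first recovers the rate found in
\cite[Lemma 7.2]{KXAH}. Its hypothesis holds when the first nonvanishing
derivative of the amplitude density at the origin has order $r$.

\begin{cor}
Let $k=\lceil\mu n\rceil$ or any larger integer satisfying \eqref{eq:k}. For
every sufficiently small $\epsilon_0>0$, the following hold with probability
tending to one as $n\to\infty$.
\begin{enumerate}
\item[(a)] If the nonzero entries of $\x$ are i.i.d.\ copies of a random
variable $X$, independent of $\A$, and there is $c>0$ with
$\Prob(|X|\le a)\ge ca^{r+1}$ for all small $a>0$, then
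$\|\x-\hat\x\|_1\le C\epsilon_0^{1/(r+1)}n$, where $C=C(\delta,c,r)$.
\item[(b)] If the nonzero entries of the fixed vector $\x$ are $\pm1$, then
$\|\x-\hat\x\|_1\le2n/\sqrt{\log(1/\epsilon_0)}$.
\end{enumerate}
\end{cor}

\begin{proof}
(a) Put $\theta=2\epsilon_0/(tQ(1))$, take $M=1$, and let $T$ index the
$\lceil\theta n\rceil$ nonzero entries of smallest magnitude. Define $a$ by
$c\mu a^{r+1}=2\theta$. The number of nonzero entries of magnitude at most
$a$ is binomial with mean at least $2\theta n$, so $q\le a$ with probability
tending to one. Conditionally on such an $\x$, Theorem \ref{thm:error} gives
$\|\x-\hat\x\|_1\le2an$.

(b) Take $T=K$ and $M=\sqrt{\log(1/\epsilon_0)}$, so that $q=1$. As
$\epsilon_0\to0$ we have $MQ(M)\sim\sqrt{\epsilon_0/(2\pi)}$. Hence
$tMQ(M)k\ge2\epsilon_0n$ for small $\epsilon_0$, and Theorem
\ref{thm:error} applies.
\end{proof}

The bound in (b) tends to zero very slowly. This is consistent with the
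absence of a visible gain for $\pm1$ signals in the experiments reported in
\cite{CWB,KXAH}.

\section{Conclusion}

Two applications of the escape theorem show that two-step reweighted
$\ell_1$ minimization has a strictly larger weak threshold than $\ell_1$
minimization, for all amplitudes and all weights $\omega>1$. We have not
optimized the constant \eqref{eq:eps}. It is far smaller than both the
numerically certified gain and the empirical gain that \cite{KXAH} reports
for Gaussian signals at $\delta=0.5555$, and our argument does not determine
the exact threshold of the algorithm. Since the signal is fixed before the
matrix is drawn, it also leaves aside the question of improving the strong
threshold.

\end{document}
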